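\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ddim}{Ddim}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\wt}{wt}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kb}{\overline{k}}
\newcommand{\G}{{\sf G}}

\begin{document}

\title{Noncommutative Tsen's theorem in diagonal dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification.} Primary 14A22; Secondary 16E45, 16G20, 18G80}

\begin{abstract}
Let $k$ be a field of characteristic zero. We classify the smooth and proper dg algebras over $k$ of diagonal dimension at most one: up to Morita equivalence, they are the finite dimensional tensor algebras of graded bimodules over products of division algebras. When $k$ is algebraically closed, these are the path algebras of graded acyclic quivers. This is a derived form of Nyman's noncommutative Tsen's theorem in which no abelian category, chain condition or tilting object is assumed. We deduce that every such algebra has a full exceptional collection, and that diagonal dimension one characterizes genus zero among homogeneous noncommutative curves.
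\end{abstract}

\maketitle

\section{Introduction}
We work over a field $k$ of characteristic zero, with algebraic closure $\kb$. A noncommutative curve of genus zero, in the sense of Kussin \cite{kussin}, is a small connected $k$-linear abelian category ${\sf H}$ which
\begin{itemize}
\item is noetherian and Ext-finite, and contains an object of infinite length,
\item has an autoequivalence $\tau$ with $\Ext^{1}(X,Y)\cong\Hom(Y,\tau X)^{*}$ naturally, and
\item contains a tilting object.
\end{itemize}
It is {\it homogeneous} if every simple object has a nontrivial self-extension. Nyman's noncommutative Tsen's theorem (\cite{tsen}; see also \cite[Theorem 3.1]{witt}) says that a homogeneous curve of genus zero is the noncommutative $\mathbb{P}^{1}$-bundle $\mathbb{P}^{n.c.}(M)$ of a bimodule $M$ over a pair of division algebras.

The axioms above supply much of the structure in advance. One would like to know whether dimension alone forces a noncommutative space to come from a bimodule. The natural setting for this question is Kontsevich's, in which a smooth and proper noncommutative variety is the category $\Perf E$ of perfect modules over a dg algebra $E$ such that
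\begin{itemize}
\item $E$ is {\it proper}, i.e. $H^{*}E$ is finite dimensional, and
\item $E$ is {\it smooth}, i.e. the diagonal bimodule $E$ is perfect.
\end{itemize}
The {\it diagonal dimension} $\Ddim E$ \cite{bf,el} is the least number of cones needed to build the diagonal bimodule from a single bimodule $P\otimes_{k}P'$, with $P\in\Perf E^{op}$ and $P'\in\Perf E$. Shifts, finite sums and summands are not counted, and each cone attaches a sum of shifts of $P\otimes_kP'$. Thus $\Ddim E$ is the length of a shortest Beilinson resolution of the diagonal, and it is finite exactly when $E$ is smooth.

We answer the question as follows (Theorem \ref{thm.final}). Morita equivalence is always meant in the derived sense.

\begin{theorem} \label{thm.main}
A proper dg algebra over $k$ has diagonal dimension at most one if and only if it is Morita equivalent to a finite dimensional tensor algebra
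$$
T_{\Lambda}(V)=\Lambda\oplus V\oplus(V\otimes_{\Lambda}V)\oplus\cdots
$$
with zero differential, where $\Lambda$ is a finite product of division algebras placed in degree zero and $V$ is a graded $k$-central $\Lambda$-bimodule.

If $k=\kb$, these are the path algebras of finite acyclic quivers whose arrows have arbitrary integer degrees.
\end{theorem}

The grading cannot be omitted. The Kronecker quiver with arrows of degrees $0$ and $1$ has a symmetric Euler form, whereas a connected ungraded hereditary algebra with two simple modules does not.

This example shows where the difficulty lies: $\Perf E$ need not be the derived category of a hereditary abelian category, and the grading which repairs this is not given. The key to the proof is to extract that grading from the resolution of the diagonal. A resolution of length one produces a derivation of $E$ which acts on all perfect modules. On morphisms it agrees with multiplication by the cohomological degree, up to morphisms which factor through free modules (Proposition \ref{prop.derivation}). Its eigenvalues define a second grading. We show that the difference of the two gradings has uniformly bounded spread on indecomposable modules, and that regrading by this difference produces a hereditary category. Characteristic zero is essential when we pass from the derivation to the grading, and we do not know whether the theorem holds over perfect fields of positive characteristic.

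\subsection{Earlier work}
Elagin and Lunts \cite{el} classify the categories of diagonal dimension zero and, using results of Amiot and Hanihara, those of Rouquier dimension zero over an algebraically closed field. In dimension one, the results known to us concern categories which are given in advance. Elagin \cite{elagin} computes the diagonal dimension of path algebras and of graded Kronecker quivers. Olander \cite{olander} proves the conjecture of Elagin and Lunts that a smooth projective curve of positive genus has diagonal dimension two. Bhaduri, Goldberg and Robotis \cite{bgr} extend his theorem to orbifold curves, which settles the case of noetherian hereditary categories over an algebraically closed field. Once we have constructed a hereditary category, we use these results together with van Roosmalen's classification \cite{vr}.

Some of our tools are borrowed. Grading morphism spaces by the eigenvalues of a Hochschild class of degree one is a technique of Seidel and Solomon \cite{ss}, developed by Abouzaid and Smith \cite{as}. The passage from bounded amplitude to a hereditary heart follows Happel and Zacharia \cite{hz} and Chen and Ringel \cite{cr}. Lemma \ref{lemma.descent} is a dg version of a result of Li \cite{li}.

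\subsection{Applications to exceptional collections}
An object is {\it exceptional} if its graded endomorphism algebra is a division algebra in degree zero. Theorem \ref{thm.main} shows that diagonal dimension one forces the existence of a full exceptional collection. In particular, phantom categories have diagonal dimension at least two. If $K_{0}$ has rank two, the category comes from one graded bimodule over two division algebras, as in Nyman's theorem (Corollary \ref{cor.exceptional}).

\subsection{Applications to noncommutative curves of genus zero}
For homogeneous curves, we show that the tilting object in Kussin's definition exists if and only if the diagonal dimension is at most one (Corollary \ref{cor.curves}). The noncommutative $\mathbb{P}^{1}$-bundles of \cite{tsen} are thus singled out by their dimension.

\section{Short diagonals, weights and connections} \label{section.prelim}
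This section fixes notation and collects the tools used in the proof. Modules are right dg modules, $D(E)$ is their derived category, and $E^{e}=E^{op}\otimes E$. Unadorned tensor products are over $k$, and tensor products over $E$ are derived. We write $|x|$ for the cohomological degree of $x$. A module is {\it free} if it is isomorphic in $D(E)$ to a finite sum of shifts of $E$, and {\it projective} if it is a summand of a free module. Morphisms out of a projective module are the same as $H^{*}E$-linear maps on cohomology.

Diagonal dimension is Morita invariant and does not increase on admissible subcategories \cite[Section 4]{el}, nor under extension of $k$. If $E$ is smooth and proper, then $\Perf E$ is a Hom-finite Krull-Schmidt category, and it is a finite product of {\it blocks}, i.e. of indecomposable triangulated categories. It has a Serre functor $S$, given by the bimodule $E^{*}$, whose inverse is given by $\operatorname{RHom}_{E^{e}}(E,E\otimes E)$ \cite{serre}. We put $\tau=S[-1]$, so that
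\begin{equation} \label{eqn.inverse}
\Hom_{D(E^{e})}(E,E\otimes E)\cong H^{-1}(\tau^{-1}E).
\end{equation}

\subsection{Short diagonals}
The following is a form of the ghost lemma.

\begin{lemma} \label{lemma.split}
Let $X$ be a summand of the cone of a morphism of free modules. Let $P_{1}\to P_{0}\to X$ be morphisms, with $P_{0}$ and $P_{1}$ projective, such that $H^{*}P_{1}\to H^{*}P_{0}\to H^{*}X\to0$ is exact. Then every extension $\mu:\cone(P_{1}\to P_{0})\to X$ of $P_{0}\to X$ has a section.
\end{lemma}

\begin{proof}
Call a morphism a ghost if it is zero on cohomology. If $X$ is a summand of the cone of a morphism $Q_{1}\to Q_{0}$ of free modules, every ghost out of $X$ factors through $Q_{1}[1]$. Its composite with a second ghost is therefore zero.

Let $Y=\cone(P_{0}\to X)$. The octahedral axiom factors $X\to\cone\mu$ as $X\to Y\to\cone\mu$, and gives a triangle $P_{1}[1]\to Y\to\cone\mu$. By exactness, $P_{0}\to X$ and $P_{1}[1]\to Y$ are onto on cohomology. Hence both factors are ghosts, and $X\to\cone\mu$ is zero.
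\end{proof}

We call $E$ {\it short} if it is proper and its diagonal is a summand of the cone of a morphism of free, or equivalently projective, bimodules. A proper dg algebra with $\Ddim E\leq1$ is Morita equivalent to a short one. Indeed, if $P\otimes P'$ builds the diagonal with one cone, we pass to the dg endomorphism algebra of $E\oplus P^{\vee}\oplus P'$, over which $P$ and $P'$ become projective.

Suppose $E$ is short. Put $A=H^{*}E$, and identify $A$ with a graded subspace of the cocycles of $E$. We define bimodules
$$
Z_{0}=E\otimes E,\qquad Z_{1}=E\otimes A\otimes E,\qquad K=\cone(b:Z_{1}\to Z_{0}),
$$
where $b(x\otimes a\otimes y)=xa\otimes y-x\otimes ay$. Multiplication induces $\mu:K\to E$. On cohomology, $b$ is the beginning of the bar resolution of $A$. Lemma \ref{lemma.split} therefore provides
\begin{equation} \label{eqn.section}
s:E\longrightarrow K\quad\mbox{in $D(E^{e})$, with }\mu s=\operatorname{id}.
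\end{equation}
If $H^{*}M$ is finite dimensional, then $M\otimes_{E}Z_{0}$ and $M\otimes_{E}Z_{1}$ are free. Thus $M$ is perfect and satisfies the hypothesis of Lemma \ref{lemma.split}.

\subsection{Weights}
Let $\Gamma$ be a subgroup of $\Q$. A dg algebra or module is {\it $\Gamma$-weighted} if it has a second grading by $\Gamma$, called the weight and written $\wt$, which is preserved by the differential and plays no role in signs. The twist $X(v)$ is defined by $X(v)_{w}=X_{v+w}$. In this setting free modules are finite sums of modules $E(w)[i]$, and the thick subcategory they generate is denoted $\Perf_{\Gamma}E$. The forgetful functor $F:\Perf_{\Gamma}E\to\Perf E$ satisfies
\begin{equation} \label{eqn.forget}
\Hom(FX,FY)=\bigoplus_{w\in\Gamma}\Hom(X,Y(w)).
\end{equation}

Suppose that $E$ is weighted and short. A finite dimensional $\Gamma$-graded algebra is local if its part of weight zero is local \cite{gg}. Hence $F$ preserves indecomposability, and indecomposables with isomorphic images differ by a twist. We choose the subspace $A\subset E$ homogeneous and replace $s$ by its component of weight zero. Then (\ref{eqn.section}), the remark after it, and Lemma \ref{lemma.split} hold for weighted modules. The bimodules defining $S^{\pm1}$ are weighted as well. So $\Perf_{\Gamma}E$ has a Serre functor which commutes with $F$, and it has Auslander-Reiten (AR) triangles \cite[Section I.2]{rvdb}.

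\subsection{Connections}
Let $\theta$ be a derivation of $E$ of degree zero which commutes with the differential. A {\it connection} on a module $M$ is a $k$-linear chain map $\nabla_{M}:M\to M$ such that
$$
\nabla_{M}(mx)=\nabla_{M}(m)x+m\theta(x).
$$
Connections on $M$ and $N$ give a chain endomorphism $[\nabla,f]=\nabla_{N}f-f\nabla_{M}$ of the complex $\Hom_{E}(M,N)$.

Let $\Omega=\ker(E\otimes E\to E)$. Derivations as above correspond to dg bimodule maps $\Omega\to E$, through $x\otimes1-1\otimes x\mapsto\theta(x)$. Pushing out $0\to\Omega\to E\otimes E\to E\to0$ along this map gives an extension
\begin{equation} \label{eqn.w}
0\longrightarrow E\overset{\iota}{\longrightarrow}W_{\theta}\overset{p}{\longrightarrow}E\longrightarrow0.
\end{equation}
We use the same letter for a bimodule morphism and for its tensor product with a module.

\begin{lemma} \label{lemma.connection}
Let $M$ be semi-free. A retraction $r_{M}$ of $\iota:M\to M\otimes_{E}W_{\theta}$ in $D(E)$ gives rise to a connection on $M$. For two such pairs $(M,r_{M})$, $(N,r_{N})$ and a closed homogeneous $f\in\Hom_{E}(M,N)$, we have
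$$
r_{N}\circ(f\otimes1)-f\circ r_{M}=[\nabla,f]\circ p.
$$
\end{lemma}

\begin{proof}
The sequence $0\to M\to M\otimes_{E}W_{\theta}\to M\to0$ splits when differentials are ignored. So $r_{M}$ is represented by a chain map, which we may correct by a homotopy to obtain $r_{M}\iota=\operatorname{id}$ strictly. Put $\nabla_{M}(m)=r_{M}(m\otimes1)$, where $m\otimes1\in M\otimes E$ is viewed in $M\otimes_{E}W_{\theta}$. There $mx\otimes1-m\otimes x=\iota(m\theta(x))$, so $\nabla_{M}$ is a connection. The two sides of the formula vanish on $\iota(M)$ and agree on each $m\otimes1$.
\end{proof}

Fix a Galois invariant $\Q$-linear map $\pi:\kb\to\Q$ with $\pi(1)=1$, for instance the normalized trace to $k$ followed by a projection to $\Q$. Given an operator on a finite dimensional $k$-vector space $U$, let $U_{(w)}\subset U$ be the subspace which, over $\kb$, is the sum of the generalized eigenspaces for the eigenvalues $\lambda$ with $\pi(\lambda)=w$. Thus $U=\bigoplus_{w\in\Q}U_{(w)}$.

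\begin{lemma} \label{lemma.exp}
Let $E$ be short, with a derivation $\theta$ as above. There is a $\Q$-weighted dg algebra $\widetilde{E}$ and a quasi-isomorphism $\widetilde{E}\to E$ with the following property. Every perfect semi-free module $M$ with a connection has a lift $\widetilde{M}\in\Perf_{\Q}\widetilde{E}$, and $F$ identifies $\Hom(\widetilde{M},\widetilde{N}(w)[i])$ with the subspace $\Hom(M,N[i])_{(w)}$ defined by $[\nabla,-]$.
\end{lemma}

\begin{proof}
Let $\mathcal{O}\subset k[[t]]$ be the algebra of series killed by a nonzero polynomial in $\partial=d/dt$ with constant coefficients. Then $\mathcal{O}\otimes\kb=\bigoplus_{\lambda}\kb[t]e^{-\lambda t}$. Giving $\kb[t]e^{-\lambda t}$ the weight $\pi(\lambda)$ defines a $\Q$-grading which descends to $\mathcal{O}$. Let $\mathcal{R}=\mathcal{O}\oplus\mathcal{O}\,dt$ be the de Rham algebra, with $dt$ of weight zero.

For a complex $U$ with a chain endomorphism $\nabla$, let $\widetilde{U}$ be $\mathcal{R}\otimes U$ with $dt\cdot\nabla$ added to its differential. It is weighted by the first factor. Setting $t=0$ and $dt=0$ gives a chain map $\widetilde{U}\to U$. If $H^{*}U$ is finite dimensional, then $\partial+\nabla$ is surjective on $\mathcal{O}\otimes H^{*}U$ by variation of constants, and its kernel is $\{e^{-t\nabla}u\mid u\in H^{*}U\}$. Hence $\widetilde{U}\to U$ is a quasi-isomorphism, and it maps the cohomology of weight $w$ onto $(H^{*}U)_{(w)}$.

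By the Leibniz rule, $\widetilde{E}$ is a dg algebra and $\widetilde{M}$ is a weighted module over it, compatibly with the maps to $E$ and $M$. Applying the construction to $U=\Hom_{E}(M,N)$ shows that every element of $\Hom(M,N[i])_{(w)}$ comes from a morphism $\widetilde{M}\to\widetilde{N}(w)[i]$. These inclusions are equalities by (\ref{eqn.forget}).
\end{proof}

We record a consequence, which is familiar for ordinary graded algebras.

\begin{lemma} \label{lemma.rigid}
Let $E$ be short and $\Z$-weighted. An indecomposable $M\in\Perf E$ with $\Hom(M,M[1])=0$ lifts to $\Perf_{\Z}E$.
\end{lemma}

\begin{proof}
Take $\theta(x)=\wt(x)x$. The extension $M\otimes_{E}W_{\theta}$ splits in $D(E)$, so a semi-free model of $M$ has a connection. The map $x\mapsto e^{-\wt(x)t}\otimes x$ is a homomorphism of weighted dg algebras $E\to\widetilde{E}$ and a section of $\widetilde{E}\to E$. Thus $\widetilde{M}$ is a $\Q$-weighted $E$-module lifting $M$. It decomposes according to the cosets of $\Z$ in $\Q$, and only one coset carries cohomology. A twist of that summand is the required lift.
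\end{proof}

\section{Proof of the Main Theorem}
We first construct weights on a short dg algebra, and then prove the bounds which they satisfy. Next we treat the case in which no weights are needed. Finally we reduce to that case by regrading.

\subsection{Construction of the weights}

\begin{prop} \label{prop.derivation}
Let $E$ be short and semi-free as a dg algebra. There is a derivation $\theta$ of $E$, and a connection on every perfect semi-free module, such that for all $f\in\Hom(M,N[i])$ the morphism
$$
[\nabla,f]-if
$$
factors through a free module.
\end{prop}

\begin{proof}
Define a bimodule map $u:Z_{1}\to E$ by $u(x\otimes a\otimes y)=|a|\,xay$, and put
$$
W'=\cone\big((b,-u):Z_{1}\longrightarrow Z_{0}\oplus E\big).
$$
There is an exact sequence $0\to E\overset{\iota'}{\to}W'\overset{p'}{\to}K\to0$. Let $q:K\to Z_{1}[1]$ be the projection.

\medskip
{\it Step 1: We construct a retraction of $\iota':M\to M\otimes_{E}W'$ for each perfect $M$.} Since $M\otimes E$ is free, there is a unique morphism $L_{M}:M\otimes E\to M$ in $D(E)$ which is given on cohomology by $m\otimes y\mapsto|m|\,my$. On cohomology,
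$$
L_{M}b(m\otimes a\otimes y)=(|m|+|a|)\,may-|m|\,may=u(m\otimes a\otimes y).
$$
As $M\otimes_{E}Z_{1}$ is free, $L_{M}b=u$ in $D(E)$. Therefore $(L_{M},\operatorname{id}):(M\otimes E)\oplus M\to M$ extends to a morphism $r'_{M}:M\otimes_{E}W'\to M$, and $r'_{M}\iota'=\operatorname{id}$.

Let $f\in\Hom(M,N[i])$. On cohomology, $L_{N}(f\otimes1)-fL_{M}$ sends $m\otimes y$ to $if(m)y$. Hence $r'_{N}(f\otimes1)-fr'_{M}-if\mu p'$ vanishes on $(M\otimes E)\oplus M$. It follows that
\begin{equation} \label{eqn.defect}
r'_{N}(f\otimes1)-fr'_{M}=(if\mu+hq)\,p'
\end{equation}
for some morphism $h:M\otimes_{E}Z_{1}[1]\to N[i]$. The source of $h$ is free.

\medskip
{\it Step 2: We construct $\theta$.} Let $\delta:K\to E[1]$ be the class of the extension $W'$, and put $\xi=\delta s$, with $s$ as in (\ref{eqn.section}). Step 1 for $M=E$ shows that $\delta$, and hence $\xi$, is zero on cohomology. So $\xi$ vanishes on the free bimodule $E\otimes E$, and it factors through the connecting morphism $E\to\Omega[1]$. Since $E$ is semi-free, $\Omega$ is a semi-free bimodule, and the resulting morphism $\Omega\to E$ is represented by a dg bimodule map. Thus there is a derivation $\theta$ for which (\ref{eqn.w}) has class $\xi$. Completing $s$ and $\operatorname{id}_{E[1]}$ to a morphism of triangles gives $j:W_{\theta}\to W'$ in $D(E^{e})$ with
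$$
j\iota=\iota',\qquad p'j=sp.
$$

\medskip
{\it Step 3: We compute $[\nabla,f]$.} Give $M$ the connection which Lemma \ref{lemma.connection} attaches to the retraction $r_{M}=r'_{M}j$. As $j$ is a morphism of bimodules, it commutes with $f\otimes1$. So (\ref{eqn.defect}) yields
$$
[\nabla,f]\,p=(if\mu+hq)\,p'j=(if+hqs)\,p.
$$
The map $p:M\otimes_{E}W_{\theta}\to M$ is a split epimorphism, because $\iota$ has a retraction. Hence $[\nabla,f]-if=hqs$, which factors through the source of $h$.
\end{proof}

\begin{prop} \label{prop.weights}
Every short dg algebra is quasi-isomorphic to a $\frac{1}{n}\Z$-weighted dg algebra $E$, for some $n\geq1$, such that $\G=\Perf_{\frac1n\Z}E$ has the following properties.
\begin{enumerate}
\item The functor $F:\G\to\Perf E$ is essentially surjective.
\item There is a $\Q$-valued function $\phi$ on the isomorphism classes of indecomposables of $\G$ with $\phi(X(w)[i])=\phi(X)+i-w$.
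\item If $X$ and $Y$ are indecomposable and $\phi(X)\neq\phi(Y)$, then every morphism $X\to Y$ factors through a free module.
\end{enumerate}
\end{prop}

\begin{proof}
Pass to a semi-free model and apply Proposition \ref{prop.derivation} and Lemma \ref{lemma.exp}. Choose semi-free representatives $M$ for the indecomposable perfect modules up to shift. Every indecomposable of $\Perf_{\Q}\widetilde{E}$ is isomorphic to $\widetilde{M}(w)[i]$ for a unique triple $(M,w,i)$, and we let $\phi$ take the value $i-w$ on it.

If $w\neq i$, then $[\nabla,-]-i$ is invertible on $\Hom(M,N[i])_{(w)}$, since $\pi(i)=i$. So every element of this space factors through a free module. Taking homogeneous components of such a factorization shows that every morphism $\widetilde{M}\to\widetilde{N}(w)[i]$ factors through a weighted free module. This proves the three assertions for $\Perf_{\Q}\widetilde{E}$.

Choose $n$ so that the weights of $H^{*}\widetilde{E}$ lie in $\frac1n\Z$, and let $E\subset\widetilde{E}$ be the quasi-isomorphic subalgebra formed by the weights in $\frac1n\Z$. Its $\Q$-weighted modules decompose according to the cosets of $\frac1n\Z$. Thus $\G$ is a direct factor of $\Perf_{\Q}\widetilde{E}$ containing a twist of every indecomposable, and it inherits the three properties.
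\end{proof}

\subsection{Bounds}
In the next two lemmas, $E$, $\G$ and $\phi$ are as in Proposition \ref{prop.weights}.

\begin{lemma} \label{lemma.bound}
There is a constant $c$ such that $|\phi(X)-\phi(Y)|\leq c$ whenever $X,Y\in\G$ are indecomposable and $\Hom(X,Y)\neq0$.
\end{lemma}

\begin{proof}
Call $|x|-\wt(x)$ the {\it excess} of a homogeneous element $x$. In this proof, a bigraded space is {\it near} $X$ if its excesses differ from $-\phi(X)$ by at most a constant which does not depend on $X$.

Let $J$ be the radical of $A=H^{*}E$, and let $a_{1},\ldots,a_{r}$ be a basis of $J$ with $a_{j}$ of degree $i_{j}$ and weight $w_{j}$. We first show that
$$
\Tor_{1}^{A}(H^{*}X,A/J)=\ker(H^{*}X\otimes_{A}J\longrightarrow H^{*}X)
$$
is near $X$. Let $C$ be the cone of the morphism $E\to\bigoplus_{j}E(w_{j})[i_{j}]$ with components $a_{j}$. Let $\sum x_{j}\otimes a_{j}$ be an element of the kernel, of degree $i$ and weight $w$. With suitable signs, the $x_{j}$ define a morphism $\bigoplus_{j}E(w_{j})[i_{j}]\to X(w)[i]$ which extends to $C$. Suppose that $\phi(X)+i-w$ is not one of the finitely many values of $\phi$ on the indecomposable summands of $C$. Then the extension factors through a free module. So the $x_{j}$ are the images of elements $y_{j}$ of a free $A$-module with $\sum y_{j}a_{j}=0$. By flatness $\sum y_{j}\otimes a_{j}=0$, and hence $\sum x_{j}\otimes a_{j}=0$. This proves the assertion.

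Now realize a minimal projective presentation of $H^{*}X$ by morphisms $P_{1}\to P_{0}\to X$. The top of $H^{*}P_{1}$ is the above Tor space and $A$ is finite dimensional, so $H^{*}P_{1}$ is near $X$. Decompose $P_{0}$ into indecomposables and write $P_{0}=P_{0}'\oplus P_{0}''$, where $P_{0}'$ collects the summands on which $P_{1}\to P_{0}$ has a nonzero component. Then $H^{*}P_{0}'$ is near $X$ too. By Lemma \ref{lemma.split}, $X$ is a summand of $\cone(P_{1}\to P_{0}')\oplus P_{0}''$. So either $X$ is a summand of the first term, or $X$ is projective. In the second case we replace $(P_{1},P_{0}')$ by $(0,X)$. This pair is again near $X$, because there are finitely many indecomposable projectives up to twist and shift.

Thus every indecomposable $X$ is a summand of a cone of projectives $P_{1}\to P_{0}'$ whose cohomology is near $X$. In particular $H^{*}Y$ is near $Y$. If $\Hom(X,Y)\neq0$, then there is a nonzero morphism to $Y$ from $P_{0}'$ or from $P_{1}[1]$. It is nonzero on cohomology, and the bound follows.
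\end{proof}

\begin{lemma} \label{lemma.orbits}
Suppose $\Perf E$ is a block. Then either $\Perf E$ has finitely many indecomposables up to shift, or $\phi$ is bounded on every $\tau$-orbit in $\G$.
\end{lemma}

\begin{proof}
In this proof, finiteness of a set of objects is meant up to twist and shift. We claim that the set $\mathcal{E}$ of indecomposables $X$ with $\phi(\tau X)\neq\phi(X)$ is finite. Consider the AR triangle $\tau X\to Y\to X\to\tau X[1]$. Discarding finitely many $X$, we may assume that neither $X$ nor $\tau X$ is projective. Then $Y\neq0$, since a nonzero morphism from a projective to $X$ must factor through $Y$. Let $Y'$ be an indecomposable summand of $Y$. If $Y'$ is projective, then $X$ occurs in the middle of the AR triangle starting at $Y'$, which leaves finitely many possibilities. Otherwise the irreducible morphisms $\tau X\to Y'$ and $Y'\to X$ cannot factor through projectives. Hence $\phi(\tau X)=\phi(Y')=\phi(X)$, and the claim follows.

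Call $X$ unbounded if $\phi$ is unbounded on its $\tau$-orbit. In that case $\tau^{m}X\in\mathcal{E}$ for infinitely many $m$, so the orbit is finite and meets $\mathcal{E}$. There are therefore finitely many unbounded objects. If $\Hom(X,Y)\neq0$, then Lemma \ref{lemma.bound}, applied to $\tau^{m}X$ and $\tau^{m}Y$, shows that $X$ is unbounded if and only if $Y$ is. By (\ref{eqn.forget}), the unbounded objects and the others split $\Perf E$ into a product. One of the two classes is therefore empty.
\end{proof}

A {\it path} from $X_{0}$ to $X_{m}$ is a sequence of nonzero morphisms $X_{0}\to\cdots\to X_{m}$ between indecomposables. The shortening of paths in the next proof is an idea of Happel and Zacharia \cite{hz}; we give an argument suited to our setting.

\begin{lemma} \label{lemma.paths}
Let $E$ be any short $\Gamma$-weighted dg algebra, where $\Gamma=0$ is allowed. Let $\phi$ be a $\Q$-valued function on the indecomposables of $\Perf_{\Gamma}E$ such that $\phi(X[1])=\phi(X)+1$, and such that $\phi(Y)\geq\phi(X)-c$ whenever $\Hom(X,Y)\neq0$, for a constant $c$.

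Let $\mathcal{S}$ be a set of indecomposables, closed under $[1]$, on which $\phi$ is bounded below. Then the finite sums of endpoints of paths starting in $\mathcal{S}$ form the aisle of a $t$-structure. Every object of $\mathcal{S}$ has a shift in its heart, and $\Hom(X,Y[i])=0$ for $X,Y$ in the heart and $i\neq0,1$.
\end{lemma}

\begin{proof}
{\it Step 1: Given a path $U\to X\to Y\to U'$, we find a path $U[e]\to X'\to U'$ with $e\in\{0,1\}$.} Suppose there is none. Write $\ell(X)=\dim H^{*}X$, and choose $X$ and $Y$ in the given path with $\ell(X)+\ell(Y)$ minimal. Decompose the cone of $f:X\to Y$ as $C'\oplus C''$, where $C'$ collects the indecomposable summands which have a nonzero morphism to $U'$. Then
$$
\Hom(C'',U')=0,\qquad\Hom(U[1],C')=0.
$$
Let $I$ and $N$ be the fibers of $Y\to C'$ and $Y\to C''$. Since $X$ is the fiber of $Y\to C'\oplus C''$, it is the homotopy fiber product of $I$ and $N$ over $Y$. We obtain triangles
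$$
X\to N\to C',\qquad N\to Y\to C'',\qquad X\to I\oplus N\to Y.
$$
The first two show that $\Hom(U,X)\to\Hom(U,N)$ and $\Hom(Y,U')\to\Hom(N,U')$ are injective. So $N$ has indecomposable summands $N_{1}$ and $N_{2}$ with $\Hom(U,N_{1})\neq0$ and $\Hom(N_{2},U')\neq0$. By our supposition, $N_{1}\not\cong N_{2}$. Moreover $I\neq0$, as $f$ factors through it.

Thus $I\oplus N$ has at least three indecomposable summands, and the third triangle does not split. Since its ends are indecomposable, the components $X\to N_{2}$ and $N_{1}\to Y$ are nonzero. We get paths $U\to N_{1}\to Y\to U'$ and $U\to X\to N_{2}\to U'$. But
$$
\ell(N_{1})+\ell(N_{2})<\ell(I)+\ell(N)\leq\ell(X)+\ell(Y),
$$
so $\ell(N_{1})<\ell(X)$ or $\ell(N_{2})<\ell(Y)$. This contradicts minimality.

\medskip
{\it Step 2: We construct the $t$-structure.} By Step 1 and induction on the length, a path from $X$ to $Y$ yields a path $X[e]\to X'\to Y$ with $e\geq0$. Hence $\phi(Y)\geq\phi(X)-2c$. So $\phi$ is bounded below on the set $\mathcal{U}$ of endpoints of paths starting in $\mathcal{S}$.

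The set $\mathcal{U}$ is closed under $[1]$, and there are no nonzero morphisms from $\mathcal{U}$ to the remaining indecomposables. It therefore defines a $t$-structure whose truncation triangles split. For $X\in\mathcal{U}$ there is a largest $e$ with $X[-e]\in\mathcal{U}$, and then $X[-e]$ lies in the heart. Finally, let $X$ and $Y$ be in the heart and $i\geq2$. A triangle $Y[i-1]\to C\to X\to Y[i]$ is a truncation triangle of $C$, so its last morphism is zero.
\end{proof}

\subsection{The ungraded case}
We use the following standard facts about $D^{b}(\operatorname{mod}B)$, for a connected finite dimensional hereditary algebra $B$ with (valued) quiver $Q$; see \cite[Section I.5]{happel} and \cite[Chapter VIII]{ars}. Components of the AR quiver are understood to be closed under $\tau^{\pm1}$.
\begin{itemize}
\item If $B$ is representation-finite, the AR quiver is a single component $\mathcal{C}$ of shape $\Z Q$. There are $a,e>0$ with $\tau^{a}X\cong X[-e]$ for all $X$.
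\item Otherwise, the components with finitely many $\tau$-orbits are the pairwise distinct shifts $\mathcal{C}[i]$ of the component $\mathcal{C}$ containing the projectives. It has shape $\Z Q$, and its objects satisfy $\Hom(X,X[1])=0$.
\item The sum of the objects of a section of $\mathcal{C}$ is a tilting object with hereditary endomorphism algebra.
\end{itemize}

\begin{lemma} \label{lemma.descent}
Let $E$ be proper. If $\Perf(E\otimes\kb)$ is equivalent to the bounded derived category of a finite acyclic quiver over $\kb$, then $E$ is Morita equivalent to a finite dimensional hereditary $k$-algebra in degree zero.
\end{lemma}

\begin{proof}
The Galois group acts on the AR quiver of $\Perf(E\otimes\kb)$. Its orbits are finite, since each object is defined over a finite extension of $k$. The stabilizer of a block commutes with the shift and has finite orbits, so it preserves the component $\mathcal{C}$ of that block.

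Choose an orbit of the stabilizer in $\mathcal{C}$, and let $\mathcal{C}^{+}$ be its closure under successors and $\tau^{-1}$. The objects $X\in\mathcal{C}^{+}$ with $\tau X\notin\mathcal{C}^{+}$ form a section which the stabilizer preserves. We do this for one block in each Galois orbit of blocks and transport the sections to the other blocks. The result is a tilting object $T$, with hereditary endomorphism algebra, which is isomorphic to all its conjugates.

Descend $T$ to a finite extension of $k$, of degree $d$ say, and let $T_{0}\in\Perf E$ be its restriction of scalars. Then $T_{0}\otimes\kb\cong T^{\oplus d}$. It follows that $T_{0}$ is a tilting object with hereditary endomorphism algebra.
\end{proof}

We quote two results, both over an algebraically closed field. A hereditary category is {\it numerically finite} if its Grothendieck group modulo the radical of the Euler form is finitely generated.

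\begin{theorem}[van Roosmalen \cite{vr}] \label{thm.vr}
A nonzero, indecomposable, Ext-finite, numerically finite hereditary abelian category with Serre duality is derived equivalent to a tube, to the finite dimensional representations of a finite acyclic quiver, or to the coherent modules over a hereditary order on a smooth projective curve.
\end{theorem}

\begin{theorem}[{\cite{olander}, \cite[Theorem B]{bgr}}] \label{thm.orbifold}
A smooth projective orbifold curve $\mathcal{X}$ of diagonal dimension at most one satisfies $\deg\omega_{\mathcal{X}}<0$.
\end{theorem}

\begin{prop} \label{prop.ungraded}
Let $E$ be short, with $H^{i}E=0$ for $i\neq0,1$ and $H^{-1}(\tau^{-1}E)=0$. Then $E$ is Morita equivalent to a finite dimensional hereditary algebra in degree zero.
\end{prop}

\begin{proof}
The hypotheses are preserved by field extension, so by Lemma \ref{lemma.descent} we may assume that $k=\kb$.

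\medskip
{\it Step 1: We find a hereditary heart.} Let $K^{0}\subset K$ be the cone of the restriction of $b$ to $E\otimes A^{0}\otimes E$. The quotient $K/K^{0}=(E\otimes A^{1}\otimes E)[1]$ is a sum of unshifted copies of $E\otimes E$. By (\ref{eqn.inverse}), the section $s$ factors through $K^{0}$. So each perfect module $M$ is a summand of the cone of
$$
b:H^{*}M\otimes A^{0}\otimes E\longrightarrow H^{*}M\otimes E.
$$
This morphism of free modules is determined by its effect on cohomology, where it preserves the degree of the first tensor factor. It is therefore a direct sum of shifts of morphisms of the form $E^{\oplus m}\to E^{\oplus m'}$.

Consequently we can assign to each indecomposable $M$ an integer $\phi(M)$, compatibly with shifts, such that $M$ is a summand of some $\cone(E^{\oplus m}\to E^{\oplus m'})[\phi(M)]$. Then $\Hom(M,N)\neq0$ implies $\phi(N)\geq\phi(M)-1$. Lemma \ref{lemma.paths}, with $\mathcal{S}=\{M\mid\phi(M)\geq0\}$, gives a bounded $t$-structure with hereditary heart ${\sf A}$. By \cite[Section 3]{cr}, $\Perf E$ is triangle equivalent to $D^{b}({\sf A})$.

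\medskip
{\it Step 2: We identify the heart.} The category ${\sf A}$ is Ext-finite and has Serre duality. By the Riemann-Roch theorem of \cite{hrr}, its Euler form factors through a pairing of finite dimensional Hochschild homology spaces. Hence finitely many of the functionals $\chi(M,-)$ embed the numerical Grothendieck group in some $\Z^{r}$. So Theorem \ref{thm.vr} applies to each block of $\Perf E$, and each block has diagonal dimension at most one.

Every object of a block is a summand of the cone of a morphism between sums of shifts of one fixed object. In a tube this would bound the Loewy lengths of all objects, so tubes do not occur. In the case of a hereditary order, the block is $D^{b}(\operatorname{coh}\mathcal{X})$ for a smooth projective orbifold curve $\mathcal{X}$ \cite{ci}. This category has a unique dg enhancement \cite{cns}, so Theorem \ref{thm.orbifold} gives $\deg\omega_{\mathcal{X}}<0$. Thus $\mathcal{X}$ is a weighted projective line of domestic type, which is derived equivalent to an acyclic extended Dynkin quiver \cite{gl}. Every block is therefore the derived category of a finite acyclic quiver.
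\end{proof}

\subsection{Regrading}

\begin{theorem} \label{thm.final}
A proper dg algebra $E$ satisfies $\Ddim E\leq1$ if and only if it is Morita equivalent to an algebra $T_{\Lambda}(V)$ as in Theorem \ref{thm.main}.
\end{theorem}

\begin{proof}
For $B=T_{\Lambda}(V)$ there is an exact sequence of graded bimodules
\begin{equation} \label{eqn.resolution}
0\longrightarrow B\otimes_{\Lambda}V\otimes_{\Lambda}B\longrightarrow B\otimes_{\Lambda}B\longrightarrow B\longrightarrow0.
\end{equation}
Its first two terms are projective because $\Lambda$ is separable. Hence $\Ddim B\leq1$.

For the converse we may assume that $\Perf E$ is a block, that $E$ is short, and that $E$ is weighted as in Proposition \ref{prop.weights}.

\medskip
{\it Step 1: We dispose of the finite case of Lemma \ref{lemma.orbits}.} Suppose that $\Perf E$ has finitely many indecomposables up to shift. By restriction of scalars, every object of $\Perf(E\otimes\kb)$ is a summand of an object extended from $\Perf E$. So $\Perf(E\otimes\kb)$ has the same finiteness property, which means that its Rouquier dimension is zero. By \cite[Theorem 3.7]{el}, the perfect derived category of a proper dg algebra over $\kb$ with this property is the derived category of a disjoint union of Dynkin quivers. Lemma \ref{lemma.descent} finishes this case. From now on, $\phi$ is bounded on $\tau$-orbits.

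\medskip
{\it Step 2: We construct a second dg algebra $E'$ whose weighted modules also give $\G$.} First we make the weights integral. Give the matrix unit $e_{ij}$ of $M_{n}(E)$ the weight $(i-j)/n$, for $0\leq i,j<n$, and let $R\subset M_{n}(E)$ be the subalgebra of integral weights. A $\frac1n\Z$-weighted $E$-module $X$ is the same thing as a $\Z$-weighted $R$-module: the $j$th component of the latter is the part of $X$ with weights in $\Z+j/n$. Here $R$ corresponds to
$$
G=\bigoplus_{j=0}^{n-1}E(-j/n).
$$
The corresponding operation on bimodules takes $U$ to the part of $M_{n}(U)$ of integral weight. It is exact, it sends $E$ to $R$, and it sends $(E\otimes E)(w)$ to a sum of twists of bimodules $Re_{ii}\otimes e_{jj}R$. So $R$ is short.

Next we subtract the weight from the degree. For a $\Z$-weighted complex $U$, let $U'$ have the same elements and weights, with $x$ placed in degree $|x|-\wt(x)$ and with differential $x\mapsto(-1)^{\wt(x)}dx$. The chain isomorphisms
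$$
U_{1}'\otimes U_{2}'\longrightarrow(U_{1}\otimes U_{2})',\qquad x\otimes y\mapsto(-1)^{|x|\wt(y)}x\otimes y,
$$
where $|x|$ is the original degree, make this a monoidal autoequivalence of the category of weighted complexes. It preserves quasi-isomorphisms, fixes complexes of weight zero, and sends $k(m)[m]$ to $k(m)$. Let $E'$ be the image of $R$. Then $E'$ is a short $\Z$-weighted dg algebra, and $\G$ is equivalent to $\Perf_{\Z}E'$.

Write $X\langle m\rangle=X(m)[m]$. Forgetting the weights over $E'$ gives an exact functor $F':\G\to\Perf E'$ which commutes with $\tau$, sends $G$ to $E'$, and satisfies
\begin{equation} \label{eqn.forget2}
F'(X\langle1\rangle)\cong F'X,\qquad\Hom(F'X,F'Y)=\bigoplus_{m\in\Z}\Hom(X,Y\langle m\rangle).
\end{equation}
The invertible weighted bimodule $E(-1/n)$ corresponds to an invertible $E'$-bimodule. It defines an autoequivalence $\Phi$ of $\Perf E'$ with
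\begin{equation} \label{eqn.phi}
\Phi F'X\cong F'(X(-1/n)),\qquad\mbox{and hence}\qquad\Phi^{n}F'X\cong F'X[1].
\end{equation}

\medskip
{\it Step 3: We show that the blocks of $\Perf E'$ are derived categories of representation-infinite hereditary algebras.} Let $\mathcal{S}\subset\G$ consist of the objects $\tau^{a}P\langle m\rangle[e]$, where $P$ is an indecomposable summand of $G$, $a,m\in\Z$ and $e\geq0$. The function $\phi$ is invariant under $\langle1\rangle$ and bounded on $\tau$-orbits, so it is bounded below on $\mathcal{S}$. Lemmas \ref{lemma.bound} and \ref{lemma.paths} give a $t$-structure on $\G$ whose heart is stable under $\tau^{\pm1}$ and $\langle\pm1\rangle$.

Shift each indecomposable summand of $G$ into this heart, and let $G_{0}$ be the sum of the resulting objects. By Lemma \ref{lemma.paths} and (\ref{eqn.forget2}),
\begin{equation} \label{eqn.two}
\Hom(F'G_{0},\tau^{a}F'G_{0}[i])=0\quad\mbox{for all $a\in\Z$ and $i\neq0,1$.}
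\end{equation}
The objects $F'G_{0}$ and $E'$ have the same indecomposable summands up to shift. So the dg endomorphism algebra of $F'G_{0}$ is short and Morita equivalent to $E'$, and it satisfies the hypotheses of Proposition \ref{prop.ungraded}. Hence $E'$ is Morita equivalent to a finite dimensional hereditary algebra. On a representation-finite block, a power of $\tau$ would act on objects as $[-e]$ with $e\geq2$, contrary to (\ref{eqn.two}).

\medskip
{\it Step 4: We show that every $\Phi$-orbit of blocks has exactly $n$ elements.} Consider a block and its component $\mathcal{C}$. The objects of $\mathcal{C}$ lie in the image of $F'$ by Lemma \ref{lemma.rigid}. So $\Phi^{n}\mathcal{C}=\mathcal{C}[1]$ by (\ref{eqn.phi}), and $\Phi^{n}$ preserves the block. If $\Phi^{e}$ preserves the block, then $\Phi^{e}\mathcal{C}=\mathcal{C}[i]$ for some integer $i$. Thus $\mathcal{C}[e]=\Phi^{ne}\mathcal{C}=\mathcal{C}[ni]$, and $n$ divides $e$.

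\medskip
{\it Step 5: We return to $\Perf E$.} Choose one block from each $\Phi$-orbit. Their product has a basic tilting object with hereditary endomorphism algebra $B'$. By Lemma \ref{lemma.rigid}, it has the form $F'T$ with $T\in\G$. We claim that
\begin{equation} \label{eqn.pure}
\Hom(T,T(w)[i])=0\quad\mbox{unless }w=i.
\end{equation}
If $w\notin\Z$, then $F'T$ and $F'(T(w))$ lie in disjoint sets of blocks, by Step 4. If $w\in\Z$, then $T(w)[i]=T\langle w\rangle[i-w]$, and the claim holds because $F'T$ is tilting.

The objects $\Phi^{j}F'T$ generate $\Perf E'$. Formula (\ref{eqn.forget2}) also holds when $Y$ is an arbitrary weighted module, so a weighted module right orthogonal to all $T(w)[i]$ is zero. The compact objects $T(w)$ therefore generate $\G$ as a thick subcategory, and $FT$ generates $\Perf E$. It remains to identify the dg endomorphism algebra of $FT$. Let $B=\bigoplus_{i}\Hom(FT,FT[i])$ be its cohomology.

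Let ${\sf T}\subset\G$ be the full subcategory on the objects $T\langle m\rangle$, $m\in\Z$. By (\ref{eqn.forget2}), the algebra $B'$ is $\Z$-graded, and ${\sf T}$-modules are graded $B'$-modules. By (\ref{eqn.forget}) and (\ref{eqn.pure}), $F$ identifies ${\sf T}$ with the full subcategory on the objects $FT[m]$. So ${\sf T}$-modules are also graded $B$-modules. It follows that the category of graded $B$-modules is hereditary. It follows too that the indecomposable summands of $FT$ are pairwise nonisomorphic up to shift, as $F'T$ is basic.

Let $J$ be the radical of $B$. By the last remark, $\Lambda=B/J$ is a product of finite dimensional graded division algebras, and these are concentrated in degree zero. Since $\Lambda$ is separable, it lifts to a subalgebra of $B^{0}$, and $J=V\oplus J^{2}$ for a graded $\Lambda$-bimodule $V$. The projective cover $V\otimes_{\Lambda}B\to J$ is an isomorphism because $J$ is projective. Hence $B=T_{\Lambda}(V)$.

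By (\ref{eqn.resolution}), the Hochschild cohomology $HH^{q}(B,B)$ of the graded algebra $B$ vanishes in all internal degrees for $q\geq2$. By Kadeishvili's criterion \cite{kad}, which requires this vanishing only for $q\geq3$ in internal degree $2-q$, every dg algebra with cohomology $B$ is formal. Thus $E$ is Morita equivalent to $T_{\Lambda}(V)$.
\end{proof}

\section{Applications}

\subsection{Applications to exceptional collections}

\begin{cor} \label{cor.exceptional}
Let $E$ be proper with $\Ddim E\leq1$.
\begin{enumerate}
\item Every admissible subcategory of $\Perf E$, including $\Perf E$ itself, has a full exceptional collection. If it is nonzero, its Grothendieck group is free of finite positive rank.
\item If $K_{0}(\Perf E)$ has rank two, then $E$ is Morita equivalent to
$$
\begin{pmatrix}D_{1}&V\\0&D_{2}\end{pmatrix}
$$
for finite dimensional division algebras $D_{1}$, $D_{2}$ and a finite dimensional graded bimodule $V$.
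\item If $k=\kb$, then $E$ is Morita equivalent to an algebra defined over $\Q$, and only countably many Morita equivalence classes occur.
\end{enumerate}
\end{cor}

\begin{proof}
An admissible subcategory again has diagonal dimension at most one, so it suffices to consider $E=T_{\Lambda}(V)$. Let $e_{1},\ldots,e_{r}$ be the primitive idempotents of $\Lambda$. A tensor product of nonzero bimodules over division algebras is nonzero. Since $E$ is finite dimensional, we can therefore order the idempotents so that $e_{i}Ve_{j}=0$ for $i\geq j$. The modules $e_{r}E,\ldots,e_{1}E$ then form a full exceptional collection, and $K_{0}\cong\Z^{r}$. This gives (1) and (2). Part (3) holds because a graded quiver is a finite combinatorial datum.
\end{proof}

Suppose, in (2), that $V$ lies in one degree and that the product of its left and right dimensions is at least four. Then $\Perf E$ is the derived category of the noncommutative projective line $\mathbb{P}^{n.c.}(V)$, by a theorem of Chan and Nyman \cite{cn}.

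\subsection{Applications to noncommutative curves of genus zero}
Let ${\sf H}$ be a small connected $k$-linear abelian category which satisfies the first two conditions in the definition of a curve of genus zero. We do not assume that it has a tilting object. The category $D^{b}({\sf H})$ has a unique enhancement \cite{cns}. We put $\Ddim{\sf H}=\Ddim E$ if it has the form $\Perf E$, and $\Ddim{\sf H}=\infty$ otherwise.

\begin{cor} \label{cor.curves}
We have $\Ddim{\sf H}\leq1$ if and only if ${\sf H}$ is derived equivalent to a finite dimensional hereditary algebra. If ${\sf H}$ is homogeneous, this holds if and only if ${\sf H}$ has genus zero. In that case ${\sf H}$ is the category of noetherian objects of $\mathbb{P}^{n.c.}(M)$, for a bimodule $M$ of left-right dimension $(2,2)$ or $(1,4)$.
\end{cor}

\begin{proof}
Serre duality implies that ${\sf H}$ is hereditary and that the AR translation of $D^{b}({\sf H})$ and its inverse preserve ${\sf H}$ \cite{rvdb}. Suppose $\Ddim{\sf H}\leq1$, and choose a generator whose dg endomorphism algebra is short. Shifting its indecomposable summands into ${\sf H}$ preserves shortness. Proposition \ref{prop.ungraded} then applies, so ${\sf H}$ is derived equivalent to a hereditary algebra. The converse follows from Theorem \ref{thm.main}, since a basic finite dimensional hereditary algebra over $k$ is a tensor algebra.

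Under these conditions, shifts of the indecomposable projective modules form a full exceptional sequence $X_{1},\ldots,X_{r}$ in ${\sf H}$. We turn it into a tilting object in the usual way (cf. \cite[Section 2]{vr}). Suppose $T\in{\sf H}$ has no self-extensions and generates the same thick subcategory as $X_{1},\ldots,X_{i}$. Choose an extension $0\to X_{i+1}\to Y\to T^{\oplus a}\to0$ for which $\Hom(T,T^{\oplus a})\to\Ext^{1}(T,X_{i+1})$ is onto. Then $\Ext^{1}(T,Y)$, $\Ext^{1}(Y,T)$ and $\Ext^{1}(X_{i+1},Y)$ vanish, so $T\oplus Y$ has no self-extensions. By induction ${\sf H}$ has a tilting object, and so it has genus zero.

Conversely, a homogeneous curve of genus zero is derived equivalent to the hereditary algebra of its underlying bimodule \cite{kussin}. The last assertion is Nyman's theorem, in the form \cite[Theorem 3.1]{witt}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{as} M. Abouzaid and I. Smith, {\it The symplectic arc algebra is formal}, Duke Math. J. 165 (2016).

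\bibitem{ars} M. Auslander, I. Reiten and S. Smal\o, {\it Representation theory of Artin algebras}, Cambridge University Press, 1995.

\bibitem{bf} M. Ballard and D. Favero, {\it Hochschild dimensions of tilting objects}, Int. Math. Res. Not. (2012).

\bibitem{bgr} A. Bhaduri, I. Goldberg and A.-A. Robotis, {\it Dimension theory of noncommutative curves}, arXiv:2410.18061.

\bibitem{cns} A. Canonaco, A. Neeman and P. Stellari, {\it Uniqueness of enhancements for derived and geometric categories}, Forum Math. Sigma 10 (2022).

\bibitem{ci} D. Chan and C. Ingalls, {\it Non-commutative coordinate rings and stacks}, Proc. London Math. Soc. 88 (2004).

\bibitem{cn} D. Chan and A. Nyman, {\it A representation theoretic study of noncommutative symmetric algebras}, arXiv:1710.05868.

\bibitem{cr} X.-W. Chen and C. M. Ringel, {\it Hereditary triangulated categories}, J. Noncommut. Geom. 12 (2018), 1425--1444.

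\bibitem{elagin} A. Elagin, {\it Calculating dimension of triangulated categories: path algebras, their tensor powers and orbifold projective lines}, arXiv:2004.04694.

\bibitem{el} A. Elagin and V. A. Lunts, {\it Three notions of dimension for triangulated categories}, J. Algebra 569 (2021); arXiv:1901.09461.

\bibitem{gl} W. Geigle and H. Lenzing, {\it A class of weighted projective curves arising in representation theory of finite dimensional algebras}, Lecture Notes in Math. 1273, Springer, 1987.

\bibitem{gg} R. Gordon and E. L. Green, {\it Graded Artin algebras}, J. Algebra 76 (1982).

\bibitem{happel} D. Happel, {\it Triangulated categories in the representation theory of finite dimensional algebras}, Cambridge University Press, 1988.

\bibitem{hz} D. Happel and D. Zacharia, {\it A homological characterization of piecewise hereditary algebras}, Math. Z. 260 (2008).

\bibitem{kad} T. Kadeishvili, {\it The structure of the $A(\infty)$-algebra, and the Hochschild and Harrison cohomologies}, Trudy Tbiliss. Mat. Inst. Razmadze 91 (1988).

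\bibitem{kussin} D. Kussin, {\it Noncommutative curves of genus zero: related to finite dimensional algebras}, Mem. Amer. Math. Soc. 201 (2009).

\bibitem{li} J. Li, {\it Piecewise hereditary algebras under field extensions}, arXiv:2010.03789.

\bibitem{tsen} A. Nyman, {\it Noncommutative Tsen's theorem in dimension one}, arXiv:1408.3748.

\bibitem{witt} A. Nyman, {\it Witt's theorem for noncommutative conics}, arXiv:1503.04341.

\bibitem{olander} N. Olander, {\it The diagonal dimension of curves}, Int. Math. Res. Not. (2024).

\bibitem{rvdb} I. Reiten and M. Van den Bergh, {\it Noetherian hereditary abelian categories satisfying Serre duality}, J. Amer. Math. Soc. 15 (2002).

\bibitem{vr} A.-C. van Roosmalen, {\it Numerically finite hereditary categories with Serre duality}, Trans. Amer. Math. Soc. 368 (2016); arXiv:1304.0257.

\bibitem{ss} P. Seidel and J. Solomon, {\it Symplectic cohomology and $q$-intersection numbers}, Geom. Funct. Anal. 22 (2012).

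\bibitem{serre} D. Shklyarov, {\it On Serre duality for compact homologically smooth DG algebras}, arXiv:math/0702590.

\bibitem{hrr} D. Shklyarov, {\it Hirzebruch-Riemann-Roch-type formula for DG algebras}, Proc. London Math. Soc. 106 (2013).

\end{thebibliography}

\end{document}
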